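\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,cite}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Newton}{\mathrm{Newton}}

\begin{document}

\begin{center}
{\Large\bf Vertices of Schubitopes via Packed Fillings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm
\noindent{\sc Abstract.}
Fan and Guo showed that the vertices of a Schubitope are the contents of the
greedy fillings of its diagram. We give a short proof that starts from the
defining inequalities and uses no matroids, submodular functions or Minkowski
sums. It rests on one counting lemma, which applies both to the greedy filling
and to the pairing of parentheses that defines the Schubitope. We also derive
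their description of the vertices of the Newton polytope of a key polynomial
directly from the recursion for key polynomials.

\section{Introduction}

This paper gives a short proof of the rule of Fan and Guo \cite{FG} for the
vertices of Schubitopes. These polytopes were defined by Monical, Tokcan and Yong
\cite{MTY}. By a theorem of Fink, M\'esz\'aros and St.\,Dizier \cite{FMS}, they
include the Newton polytopes of all Schubert polynomials and all key polynomials.

Write $[n]=\{1,\ldots,n\}$. A diagram is a set $D\subseteq[n]^2$ of boxes, where
$(i,j)$ lies in row $i$ and column $j$, and row $1$ is at the top. We identify
column $j$ with the set $D_j=\{i\colon (i,j)\in D\}$. Given $S\subseteq[n]$, form
a word $\mathrm{word}_{j,S}(D)$ by letting the rows $i=1,\ldots,n$ contribute, in
this order,
\[
\text{``(''}\ \text{ if } i\in S\setminus D_j,\qquad
\text{``)''}\ \text{ if } i\in D_j\setminus S,\qquad
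\text{``$\star$''}\ \text{ if } i\in S\cap D_j.
\]
Parentheses are paired in the usual way: from left to right, each ``)'' takes the
nearest preceding ``('' that is still unpaired, if there is one. Let
$\theta_D^j(S)$ be the number of pairs plus the number of stars, and let
$\theta_D(S)=\sum_j\theta_D^j(S)$. With the abbreviation $y_S=\sum_{i\in S}y_i$,
the Schubitope of $D$ is the polytope
\[
\mathcal{S}_D=\left\{y\in\mathbb{R}^n\colon\ y_{[n]}=\#D,\quad
y_S\le\theta_D(S)\ \text{ for all } S\subsetneq[n]\right\}.
\]

A permutation $w=w_1\cdots w_n\in S_n$ determines a greedy filling $\F_w(D)$,
built separately in each column. The column starts out empty. At step $k$, the
number $w_k$ goes into the highest empty box of the column whose row index is at
least $w_k$, and is discarded if no such box exists. Let $x(w)\in\mathbb{Z}^n$ be
the content of $\F_w(D)$, so that $x(w)_i$ counts the entries equal to $i$.

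\begin{theo}[{\cite[Theorem 1.1]{FG}}]\label{main}
For every diagram $D\subseteq[n]^2$, the vertices of $\mathcal{S}_D$ are exactly
the points $x(w)$ with $w\in S_n$.
\end{theo}

For example, take $D=\{(2,1),(2,2),(3,1)\}$ and $n=3$. Then $\mathcal{S}_D$ has
the four vertices $x(123)=(2,1,0)$, $x(213)=(1,2,0)$, $x(132)=x(312)=(2,0,1)$ and
$x(231)=x(321)=(0,2,1)$.

The proof in \cite{FG} begins with the decomposition of $\mathcal{S}_D$ as a
Minkowski sum of Schubert matroid polytopes \cite{FMS}, and applies Edmonds's
theorem on submodular functions \cite{Edm}. It then expresses the matroid rank as
a maximum over fillings, by means of a sorting operation and a standardization
operation. Finally, an induction with several cases shows that the greedy filling
attains this maximum.

We compare $\F_w(D)$ with the parentheses directly. The pairing can itself be
read as a filling, and the two fillings share one property: no number passes over
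an empty box that could hold it. A single count shows that every filling with
this property has maximum size. Used in one direction, this puts $x(w)$ in
$\mathcal{S}_D$. Used in the other, it gives a chain of defining inequalities
that are tight at $x(w)$. A summation by parts finishes the proof.

The closest earlier work besides \cite{FG} is that of Adve, Robichaux and Yong
\cite[Section 2]{ARY} on the lattice points of $\mathcal{S}_D$. The filling read
from the parentheses is theirs, and they proved that it has maximum size
\cite[Propositions 2.6--2.8]{ARY}. Our Proposition \ref{tight} could also be
assembled from those three propositions and the inductive
\cite[Lemma 2.14]{ARY}; Lemma \ref{cut} takes the place of all four. Cutting a
column at its lowest empty box is a familiar device for the parking procedure of
Konheim and Weiss \cite{KW}, of which the greedy filling is a variant, and it
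occurs in one case of the proof of \cite[Theorem 3.3]{FG}. The summation by parts
is the usual one for the greedy algorithm \cite{Edm}. None of these results is
assumed below.

The principal application in \cite{FG} concerns key polynomials. Permutations act
on vectors by $v\cdot w=(v_{w_1},\ldots,v_{w_n})$, and $s_r$ denotes the
transposition of $r$ and $r+1$. For a polynomial $f$ in $x_1,\ldots,x_n$, put
\[
\pi_rf=\frac{x_rf-x_{r+1}\,s_rf}{x_r-x_{r+1}},
\]
where $s_rf$ is $f$ with $x_r$ and $x_{r+1}$ exchanged. The key polynomial of a
composition $\alpha\in\mathbb{Z}_{\ge0}^n$ is given by $\kappa_\alpha=x^\alpha$
if $\alpha$ is weakly decreasing, and by
$\kappa_\alpha=\pi_r\kappa_{\alpha\cdot s_r}$ if $\alpha_r<\alpha_{r+1}$. Its
Newton polytope $\Newton(\kappa_\alpha)$ is the convex hull of its exponent
vectors. Let $\lambda(\alpha)$ be the weakly decreasing rearrangement of
$\alpha$, and let $w(\alpha)$ be the shortest permutation with
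$\lambda(\alpha)\cdot w(\alpha)=\alpha$. We write $\beta\le\alpha$ when
$\lambda(\beta)=\lambda(\alpha)$ and $w(\beta)\le w(\alpha)$ in the Bruhat order.
The next statement was posed as \cite[Conjecture 3.13]{MTY}.

\begin{theo}[{\cite[Theorem 1.2]{FG}}]\label{key}
For every composition $\alpha$, the vertices of $\Newton(\kappa_\alpha)$ are
exactly the compositions $\beta\le\alpha$.
\end{theo}

For example,
$\kappa_{(0,2,1)}=x_1^2x_2+x_1x_2^2+x_1^2x_3+x_1x_2x_3+x_2^2x_3$, and the
compositions $\beta\le(0,2,1)$ are the four vertices listed above.

Fan and Guo obtain one inclusion in Theorem \ref{key} from Theorem \ref{main},
the identification of $\Newton(\kappa_\alpha)$ with a Schubitope \cite{FMS}, and
a case analysis of fillings. For the other they quote \cite[Theorem 3.12]{MTY},
which relies on Demazure atoms. Besson, Jeralds and Kiers \cite[Theorem 4.7]{BJK}
later treated all Lie types, using Demazure modules and an induction along
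Demazure operators. They note in \cite{BJK2} that the result is implicit, with a
similar proof, in work of Dabrowski \cite{Dab}. We borrow this induction, but
carry along the coefficients of the monomials $x^\beta$ with $\beta\le\alpha$.
Both inclusions then follow from the formula for $\pi_r$ on a monomial. No
modules are needed, nor the fact that $\kappa_\alpha$ has nonnegative
coefficients.

Section \ref{sec2} contains the counting lemma, and Section \ref{sec3} deduces
Theorem \ref{main}. Section \ref{sec4}, which can be read independently, proves
Theorem \ref{key}. Apart from elementary convexity, the only result we quote is
the lifting property of the Bruhat order, and it is used only in Section
\ref{sec4}.

\section{Packed fillings}\label{sec2}

Let $C\subseteq[n]$ be a column and let $S\subseteq[n]$. An \emph{$S$-filling} of
$C$ places distinct elements of $S$ in boxes of $C$, at most one in each box, so
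that no entry exceeds its row index. Boxes may stay empty, and elements of $S$
may stay unused. We write $|\F|$ for the number of entries of $\F$. An
$S$-filling is \emph{packed} if it has the following property:
\begin{quote}
whenever $C$ has an empty box in row $t$, every $s\in S$ with $s\le t$ appears in
a box above row $t$.
\end{quote}

\begin{lem}\label{cut}
If $\F$ and $\G$ are $S$-fillings of $C$ and $\F$ is packed, then $|\G|\le|\F|$.
\end{lem}

\begin{proof}
Let $t$ be the row of the lowest empty box of $\F$, with $t=0$ if no box is
empty. The entries of $\G$ in rows $1,\ldots,t$ are distinct elements of $S$ that
are at most $t$. Hence
\begin{equation}\label{bound}
|\G|\le\#\{s\in S\colon s\le t\}+\#\{i\in C\colon i>t\}.
\end{equation}
In $\F$, every $s\in S$ with $s\le t$ appears above row $t$, and every box below
row $t$ is occupied. So $|\F|$ is at least the right-hand side of \eqref{bound}.
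\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We first evaluate the defining inequalities of $\mathcal{S}_D$ at $x(w)$, and
then read off the vertices.

\subsection{The defining inequalities at $x(w)$}

\begin{prop}\label{tight}
For all $w\in S_n$ and $S\subseteq[n]$, we have $x(w)_S\le\theta_D(S)$. Equality
holds if $S=\{w_1,\ldots,w_k\}$ for some $k$.
\end{prop}

\begin{proof}
We define two $S$-fillings of each column $D_j$. Let $\G_j$ be column $j$ of
$\F_w(D)$ with the entries outside $S$ erased. Let $\B_j$ be read from
$\mathrm{word}_{j,S}(D)$: a star from row $s$ puts $s$ in row $s$, and a ``(''
from row $s$ paired with a ``)'' from row $i$ puts $s$ in row $i$. Then
\[
x(w)_S=\sum_j|\G_j|\qquad\text{and}\qquad\theta_D(S)=\sum_j|\B_j|.
\]

The filling $\B_j$ is packed. Indeed, an empty box in row $t$ corresponds to an
unpaired ``)''. Thus $t\notin S$, and every earlier ``('' was paired before row
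$t$ was reached. So each $s\in S$ with $s\le t$, whether it gives a star or a
``('', is placed above row $t$. Lemma \ref{cut} yields $|\G_j|\le|\B_j|$.

If $S=\{w_1,\ldots,w_k\}$, then $\G_j$ is the state of the column after step $k$,
and it is packed too. Indeed, a box in row $t$ that is still empty was available
to each $s\in S$ with $s\le t$ when its turn came. So $s$ was not discarded, and
it went into a higher box. Lemma \ref{cut} now also yields $|\B_j|\le|\G_j|$.
\end{proof}

To illustrate, let $D_j=\{2,3,5,6\}$, $w=541623$ and $S=\{5,4,1,6\}$. The word is
$(\,)\,)\,(\,{\star}\,{\star}$, and the two fillings are as follows.
\[
\begin{array}{c|cccc}
\text{row}&2&3&5&6\\ \hline
\B_j&1&\text{empty}&5&6\\
\G_j&1&\text{empty}&5&4
\end{array}
\]
They use different numbers, but both attain the bound \eqref{bound} with $t=3$.

\subsection{Proof of Theorem \ref{main}}

Let $w\in S_n$ and put $W_k=\{w_1,\ldots,w_k\}$. For $S=W_n=[n]$ the words
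consist of one star for each box, so $\theta_D(W_n)=\#D$. Proposition \ref{tight}
therefore shows that $x(w)\in\mathcal{S}_D$.

Take any $c\in\mathbb{R}^n$ with $c_{w_1}>\cdots>c_{w_n}$, and any
$y\in\mathcal{S}_D$. Since $x(w)$ and $y$ have the same coordinate sum, summation
by parts and Proposition \ref{tight} give
\[
\langle c,\,x(w)-y\rangle
=\sum_{k=1}^{n-1}\left(c_{w_k}-c_{w_{k+1}}\right)
\left(\theta_D(W_k)-y_{W_k}\right)\ \ge\ 0.
\]
Equality forces $y_{W_k}=x(w)_{W_k}$ for all $k$, that is, $y=x(w)$. Thus $x(w)$
is the unique maximizer of $\langle c,\cdot\rangle$ on $\mathcal{S}_D$, and so it
is a vertex.

Conversely, any vertex $v$ is the unique maximizer of some
$\langle c,\cdot\rangle$. This survives a small perturbation of $c$, because a
polytope has finitely many vertices. We may therefore assume that the coordinates
of $c$ are distinct. If $w$ lists their indices from the largest coordinate to
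the smallest, then $v=x(w)$ by the previous paragraph. \qed

\section{Proof of Theorem \ref{key}}\label{sec4}

Recall that $u<us_r$ in the Bruhat order if and only if $u_r<u_{r+1}$. We use the
lifting property \cite[Proposition 2.2.7]{BB} in the following right-handed form:
if $u<us_r$ and $v<vs_r$, then
\begin{equation}\label{lift}
u\le v\iff u\le vs_r\iff us_r\le vs_r.
\end{equation}
(The cited proposition says that the middle condition implies the other two. The
converses hold by transitivity.)

\subsection{A symmetry of the set $\{\beta\colon\beta\le\alpha\}$}

Put $V(\alpha)=\{\beta\colon\beta\le\alpha\}$. The following lemma restates
\eqref{lift} for compositions; compare \cite[Proposition 4.3]{FG}.

\begin{lem}\label{sym}
Suppose that $\alpha_r<\alpha_{r+1}$, and let $\alpha'=\alpha\cdot s_r$. If
$\beta_r\ge\beta_{r+1}$, then
\[
\beta\le\alpha'\iff\beta\le\alpha\iff\beta\cdot s_r\le\alpha.
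\]
In particular, $V(\alpha)$ is stable under $s_r$ and contains $V(\alpha')$.
\end{lem}

\begin{proof}
We may assume that $\lambda(\beta)=\lambda(\alpha)$. The permutation $u=w(\beta)$
numbers the positions of $\beta$ from the largest part to the smallest. Being
shortest, it numbers equal parts from left to right. Hence $u<us_r$, and either
$\beta\cdot s_r=\beta$ or $w(\beta\cdot s_r)=us_r$. In the same way,
$v=w(\alpha')$ satisfies $v<vs_r=w(\alpha)$. The equivalences now follow from
\eqref{lift}. The second one gives the stability, and $\alpha'\le\alpha$ gives
the containment.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

Let $P(\alpha)$ be the convex hull of $V(\alpha)$. The points of $V(\alpha)$ are
rearrangements of $\alpha$, so they lie on a sphere, and hence all of them are
vertices of $P(\alpha)$. It remains to show that
$\Newton(\kappa_\alpha)=P(\alpha)$. This follows from two assertions, which we
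prove by induction on the length of $w(\alpha)$:
\begin{itemize}
\item[(a)] every exponent vector of $\kappa_\alpha$ lies in $P(\alpha)$;
\item[(b)] for every $\beta\in V(\alpha)$, the coefficient of $x^\beta$ in
$\kappa_\alpha$ is $1$.
\end{itemize}

If $\alpha$ is weakly decreasing, then $\kappa_\alpha=x^\alpha$ and
$V(\alpha)=\{\alpha\}$. Otherwise choose $r$ with $\alpha_r<\alpha_{r+1}$ and put
$\alpha'=\alpha\cdot s_r$, so that $\kappa_\alpha=\pi_r\kappa_{\alpha'}$ and
$w(\alpha')$ is shorter than $w(\alpha)$. Let $\varepsilon=e_r-e_{r+1}$, where
the $e_i$ are the unit vectors. For a monomial $x^\gamma$ with
$d=\gamma_r-\gamma_{r+1}$, a geometric sum gives
\begin{equation}\label{mono}
\pi_rx^\gamma=
\begin{cases}
\phantom{-}\sum_{0\le m\le d}x^{\gamma-m\varepsilon},&\text{if } d\ge0,\\[4pt]
-\sum_{d<m<0}x^{\gamma-m\varepsilon},&\text{if } d<0.
\end{cases}
\end{equation}
All exponents here lie on the segment from $\gamma$ to
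$\gamma\cdot s_r=\gamma-d\varepsilon$, and its endpoints occur only when $d\ge0$.

Let $\gamma$ be an exponent vector of $\kappa_{\alpha'}$. By induction and Lemma
\ref{sym}, both $\gamma$ and $\gamma\cdot s_r$ lie in $P(\alpha)$. So does the
segment between them, which proves (a).

For (b), we may assume that $\beta_r\ge\beta_{r+1}$, since both $V(\alpha)$ and
$\pi_r\kappa_{\alpha'}$ are invariant under $s_r$. As a vertex of $P(\alpha)$,
the point $\beta$ can lie on one of the above segments only as an endpoint. So if
$x^\beta$ occurs in $\pi_rx^\gamma$, then $\gamma_r\ge\gamma_{r+1}$ and
$\beta\in\{\gamma,\gamma\cdot s_r\}$, which forces $\gamma=\beta$. By
\eqref{mono}, $x^\beta$ has coefficient $1$ in $\pi_rx^\beta$. Hence $x^\beta$
has the same coefficient in $\kappa_\alpha$ as in $\kappa_{\alpha'}$. Lemma
\ref{sym} gives $\beta\le\alpha'$, so this coefficient is $1$ by induction. \qed

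\end{document}
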